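\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\parskip \medskipamount
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\pr}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\1}[1]{\mathbf{1}_{#1}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tt}{\widetilde{\mathcal{T}}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Rcal}{\mathcal{R}}
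\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title{Exact non-intersection asymptotics for branching random walks on $\Z^8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study independent random walks on $\Z^8$ indexed by infinite invariant trees, assuming only that the offspring laws are critical with finite positive variance. We prove that $a$ sides of one walk avoid $b$ sides of another up to time $n$ with probability asymptotic to a positive constant times $(\log n)^{-ab/2}$. For one side against two this sharpens an up-to-constants estimate of Baran, and the other two cases answer questions from her paper. The result extends to any number of walks with any pattern of avoidance, and has an almost sure version. We also find exact asymptotics for walks started far apart.
\end{abstract}

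\section{Introduction}\label{sec:intro}

This paper is about the probability that independent branching random walks on $\Z^8$ avoid each other. The prototype of this problem concerns two independent simple random walks (SRWs) $X$ and $\Xt$ started from the origin of $\Z^4$. Their expected number of intersections up to time $n$ grows like $\log n$. Lawler \cite{LawlerBook,LawlerSlow} showed that $\Xt(0,\infty)$ avoids the two-sided path $X[-n,n]$ with probability of order $1/\log n$, and the one-sided path $X[0,n]$ with probability of order $1/\sqrt{\log n}$. Exponents for more walks were predicted by Duplantier \cite{Duplantier}.

The range of a critical branching random walk is four-dimensional, so for two of them the critical dimension is eight. We use the model of Le Gall and Lin \cite{LGL}, in the two-sided form found in \cite{BaiWan,Baran}. Throughout, an \emph{offspring law} is a distribution on $\{0,1,2,\dots\}$ with mean $1$ and finite positive variance.

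\begin{definition}[Infinite invariant tree]
Let $\mu$ be an offspring law. Take a ray $u_0,u_1,\dots$, called the \emph{spine}. Join $u_k$ by edges to the roots of $d_k^-$ Galton--Watson trees with offspring law $\mu$ on its left, and of $d_k^+$ such trees on its right. Here $d_0^-=0$, $d_0^+$ has law $\mu$, and $\pr{d_k^-=i,\,d_k^+=j}=\mu(i+j+1)$ for $k\ge1$. The pairs $(d_k^-,d_k^+)$ and the trees are all independent.

Regard $u_{k+1}$ as the parent of $u_k$ and label the vertices by $\Z$ in depth-first order, with $u_0$ labelled $0$. The positive labels form the \emph{future}. They run through the trees on the right of $u_0$, then those on the right of $u_1$, and so on. The negative labels form the \emph{past}. They run through $u_1$ together with the trees on its left, then $u_2$ together with the trees on its left, and so on.
\end{definition}

\begin{definition}[Branching random walk]
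Give the edges of this tree independent steps, uniform on the $16$ neighbours of $0$ in $\Z^8$. The position of a vertex is a given starting point plus the sum of the steps between $u_0$ and that vertex. The result is a \emph{branching random walk} (BRW) $\T$. We write $\T_j$ for the position of the vertex labelled $j$, and $\T[a,b]=\{\T_j:a\le j\le b\}$, and similarly for other intervals.
\end{definition}

For independent BRWs $\T,\Tt$ started from $0$, the main theorem of Baran \cite{Baran} is that
\begin{equation}\label{eq:Baran}
\frac{c}{\log n}\ \le\ \pr{\Tt(-\infty,0)\cap\T[-n,n]=\emptyset}\ \le\ \frac{C}{\log n}.
\end{equation}
She obtains an asymptotic equivalent $c_8/\log n$ after adding the constraint $0\notin\T(0,n]$. She lists as open the cases of two one-sided ranges, of two two-sided ranges, and of distant starting points. As far as we know, hers are the best available estimates. Our first result gives exact asymptotics for all three combinations of sides.

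\begin{maintheorem}\label{thm:two}
Let $\T$ and $\Tt$ be independent BRWs on $\Z^8$ started from $0$, with offspring laws $\mu$ and $\til\mu$. There are $c_1,c_2,c_3\in(0,\infty)$, depending only on $\mu$ and $\til\mu$, such that as $n\to\infty$,
\begin{align*}
\pr{\Tt(-\infty,0)\cap\T[0,n]=\emptyset}\ &\sim\ \frac{c_1}{\sqrt{\log n}},\\
\pr{\Tt(-\infty,0)\cap\T[-n,n]=\emptyset}\ &\sim\ \frac{c_2}{\log n},\\
\pr{\big(\Tt(-\infty,0)\cup\Tt(0,\infty)\big)\cap\T[-n,n]=\emptyset}\ &\sim\ \frac{c_3}{(\log n)^2}.
\end{align*}
These asymptotics are unchanged if $\Tt$ is restricted to labels in $[-n,n]$.
\end{maintheorem}

Theorem~\ref{thm:two} is an instance of a general rule: each pair of sides that must avoid each other costs a factor $(\log n)^{-1/2}$.

\begin{definition}[System]
A \emph{system} consists of the following.
\begin{itemize}
\item Independent BRWs $\T^1,\dots,\T^r$ with offspring laws $\mu_i$ and starting points $x_i$. A \emph{side} is a pair $s=(i,\pm)$. We put $\Rcal_{(i,+)}(n)=\T^i(0,n]$, $\Rcal_{(i,-)}(n)=\T^i[-n,0)$ and $\Rcal_s(\infty)=\bigcup_n\Rcal_s(n)$.
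\item A set $H$ of unordered pairs of sides, each pair belonging to two different walks. Such walks are said to \emph{interact}, and we assume that every walk interacts with some other. For $e\in H$, let $x_e$ be the difference of the two starting points.
\item A finite, possibly empty, \emph{obstacle} $K_s\subset\Z^8$ for each side $s$.
\end{itemize}
The system is \emph{separable} if there are $c>0$ and infinite nearest-neighbour paths $\gamma_i$ with $\gamma_i(0)=x_i$ such that $\gamma_i[1,\infty)$ avoids $K_{(i,\pm)}$, and $|\gamma_i(k)-\gamma_j(k')|\ge c(k+k')$ for all $k,k'\ge1$ whenever $\T^i$ and $\T^j$ interact.
\end{definition}

Let
\[
\Ecal_n=\big\{\Rcal_s(n)\cap\Rcal_{s'}(n)=\emptyset\text{ for all }\{s,s'\}\in H,\quad \Rcal_s(n)\cap K_s=\emptyset\text{ for all }s\big\}.
\]
Let $\Ecal_n^\infty\subseteq\Ecal_n$ be the event that $\Rcal_s(n)\cap\Rcal_{s'}(\infty)=\Rcal_s(\infty)\cap\Rcal_{s'}(n)=\emptyset$ for all $\{s,s'\}\in H$, and $\Rcal_s(\infty)\cap K_s=\emptyset$ for all $s$.

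\begin{maintheorem}\label{thm:general}
For every system, $(\log n)^{|H|/2}\,\pr{\Ecal_n}$ and $(\log n)^{|H|/2}\,\pr{\Ecal_n^\infty}$ converge to the same finite limit. The limit is positive if the system is separable.
\end{maintheorem}

For example, take two groups of walks started from $0$. Any $a$ sides from the first group avoid any $b$ sides from the second with probability asymptotic to $c(\log n)^{-ab/2}$, where $c>0$. There is also a limit when one group is held fixed, in the spirit of the result of Lawler, Sun and Wu \cite{LSW} for loop-erased walk on $\Z^4$.

\begin{maintheorem}\label{thm:quenched}
Suppose that the walks of a system are divided into two groups, and that each pair in $H$ has one side in each group. Let $\G$ be the $\sigma$-algebra generated by the first group. Then $(\log n)^{|H|/2}\,\pr{\Ecal_n\mid\G}$ and $(\log n)^{|H|/2}\,\pr{\Ecal_n^\infty\mid\G}$ converge to the same limit, almost surely and in $L^p$ for all $p<\infty$. In particular, for a separable system and every real $\lambda>0$ there is $c(\lambda)\in(0,\infty)$ with
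\[
\E{\pr{\Ecal_n\mid\G}^\lambda}\ \sim\ c(\lambda)(\log n)^{-\lambda|H|/2}.
\]
\end{maintheorem}

When the walks start far apart, the constants become explicit.

\begin{maintheorem}\label{thm:far}
Fix the offspring laws and $H$, and let all obstacles be empty. As $\min_{e\in H}|x_e|\to\infty$, uniformly in $n\ge2$,
\[
\pr{\Ecal_n}=(1+o(1))\prod_{e\in H}\min\left\{1,\frac{4\log|x_e|}{\log n}\right\}^{1/2}.
\]
\end{maintheorem}

\begin{maintheorem}\label{thm:long}
Let $\mu,\til\mu$ be offspring laws with variances $\sigma^2,\til\sigma^2$, and put $c_8=\dfrac{3\pi^4}{32\sigma^2\til\sigma^2}$.

\textup{(a)} Let $q(x)$ be the probability that two independent walks indexed by Galton--Watson trees with these offspring laws, started from $0$ and $x$, visit a common site. Then
\[
q(x)\ \sim\ \frac{3}{8\sigma^2\til\sigma^2\,|x|^4\log|x|}\qquad\text{as }|x|\to\infty.
\]

\textup{(b)} Let $\T,\Tt$ be as in Theorem~\ref{thm:two} and let $G_n(x)=\sum_{i,j=0}^n\mathbb P(\T_i=x+\Tt_j)$. As $n\to\infty$, uniformly for $|x|^4/n$ in compact subsets of $(0,\infty)$, we have $G_n(x)\asymp1$ and
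\[
\pr{\T[0,n]\cap(x+\Tt[0,n])\ne\emptyset}\ \sim\ \frac{c_8\,G_n(x)}{\log n}.
\]
\end{maintheorem}

The proofs do not use the theorems of \cite{Baran}. They also recover her asymptotic equivalent $c_8/\log n$, with the above value of $c_8$.

Several neighbouring problems have been studied. For a SRW against a BRW the critical dimension is six, and asymptotics for one side against two are due to Bai and Wan \cite{BaiWan} and Schapira \cite{Schapira}. For two BRWs in dimensions five to seven, Ishak \cite{IshakLow} proves polynomial upper bounds on non-intersection probabilities. In dimension $d\ge9$ the analogue of $q(x)$ has order $|x|^{4-d}$, see \cite{IshakSausage}. The tail of the size of the intersection of two critical BRWs is studied by Asselah and Schapira \cite{AS}.

\subsection{Further directions}

We have no closed formula for $c_1,c_2,c_3$, and we prove no rate of convergence. Theorems~\ref{thm:far} and~\ref{thm:long} also leave a window $|x|^4\ll n\le|x|^{4+o(1)}$, in which we show that the intersection probability tends to zero but do not find its order.

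\subsection{Overview}

The arguments of \cite{BaiWan,Schapira,Baran} rest on an exact identity going back to Lawler \cite{LawlerBook}, called the magic formula in \cite{Baran}. It is specific to one side against two. We use a variant of it only for a preliminary upper bound. The rest of the proof works with \emph{contacts}, which are intersecting pairs of Galton--Watson trees hanging from two different spines.

\subsubsection*{Step 1: contacts occur one at a time}
We cut the spines at the times $t_m=2^{m^2}$. A contact on the $m$th scale has probability $O(1/m)$. We show that the probability of two contacts near this scale is summable in $m$. The main tool is a tree-graph bound in the style of Aizenman and Newman \cite{AN}. A direct second moment computation would need a third moment of $\mu$, so spine vertices of large degree are treated separately.

\subsubsection*{Step 2: a product formula}
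Distant scales are almost independent. Let $\theta_m$ be the probability of a contact between two given sides on scale $m$. By Step 1, up to a convergent factor, each pair in $H$ multiplies the probability of surviving $m$ scales by $\exp(-\sum_{j\le m}\theta_j)$. The idea of writing an escape probability as such a product comes from Lawler's work on slowly recurrent sets \cite{LawlerSlow}; see also \cite{LSW}.

\subsubsection*{Step 3: an equation for $\theta_m$}
Seen from their first intersection, two finite trees look like one side of a BRW avoiding both sides of another. This expresses $\theta_m$ through a non-intersection probability, which by Step 2 is asymptotic to $c\exp(-2\sum_{j\le m}\theta_j)$. Solving the resulting equation gives $\sum_{j\le m}\theta_j=\log m+\text{const}+o(1)$. The equation is a discrete counterpart of the renormalisation group flow studied for four-dimensional paths in \cite{Aizenman,FF}.

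\subsection{Organisation}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:apriori} proves the preliminary bound. Steps 1, 2 and 3 occupy Sections~\ref{sec:contacts}, \ref{sec:product} and~\ref{sec:rate}. The theorems are deduced in Sections~\ref{sec:main}--\ref{sec:long}. One elementary lemma on SRWs is proved in the Appendix.

\section{Some notation and preliminary results}\label{sec:prelim}

We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The positive constants $c,C$ may change from line to line. They may depend on the offspring laws and on $H$, but unless we say otherwise they do not depend on the starting points. We write $|x|$ for the Euclidean norm and $\br{x}=1+|x|$. A point is \emph{even} if the sum of its coordinates is even.

\subsection{Green's functions}

Let $X$ be a SRW on $\Z^8$ from $0$, and put
\[
p_n(x)=\pr{X_n=x},\qquad g=\sum_{n\ge0}p_n,\qquad \Gamma=g\star g=\sum_{n\ge0}(n+1)p_n,\qquad \ph(x)=\frac{\br{x}^{-4}}{\log(2+|x|)}.
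\]
We use the local central limit theorem and the following standard facts (see \cite{LL}):
\begin{gather}
p_n(x)\lesssim(n+1)^{-4}e^{-c|x|^2/(n+1)}\lesssim(\br{x}+\sqrt n)^{-8},\label{eq:heat}\\
\sum_z|p_n(z-x)-p_n(z-y)|\lesssim|x-y|/\sqrt n\qquad\text{if $x-y$ is even},\label{eq:tv}\\
g(x)\asymp\br{x}^{-6},\qquad \Gamma(x)\sim\frac{16}{\pi^4|x|^4},\qquad \E{\Gamma(X_n)}=\sum_{j\ge0}(j+1)p_{n+j}(0)\sim\frac{128}{3\pi^4n^2}.\label{eq:green}
\end{gather}
The constants in \eqref{eq:green} come from summing the approximation $2(4/(\pi n))^4e^{-4|x|^2/n}$ to $p_n(x)$ over the times of the correct parity. Note that $g\lesssim\ph$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:srw}
Let $f(r)=(1+r)^{-\alpha}(\log(2+r))^{-\beta}$ with fixed $0<\alpha<8$ and $\beta\ge0$. Then $\E{f(|x+X_n|)}\lesssim f(|x|+\sqrt n)$. Moreover,
\[
\E{\ph(x+X_n)^2}\lesssim(n+1)^{-4}\qquad\text{and}\qquad(g\star\ph)(x)\lesssim\br{x}^{-2}/\log(2+|x|).
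\]
\end{lemma}

\subsection{Further notation regarding BRWs}

A \emph{finite BRW} $T$ is a walk indexed by a Galton--Watson tree. We write $S_v$ for the position of a vertex $v$ and $|v|$ for its generation. If $T$ starts from $0$, its expected number of vertices at $y$ is $g(y)$. In particular $q\le\Gamma$.

The spine positions of $\T,\Tt,\T^i$ are SRWs, denoted by $X,\Xt,X^i$. A Galton--Watson tree attached to $u_k$ is a \emph{twig}, with \emph{base} $u_k$ and \emph{index} $k$. Given the spine positions and the numbers $d_k^\pm$, the twigs are independent finite BRWs, each started from a uniform neighbour of the position of its base. For $k\ge1$, $d_k^+$ and $d_k^-$ have the same law, with mean $\sigma^2/2$.

The \emph{bush} of index $k$ consists of $u_k$ and all its twigs. Let $\T^{[0,t]}$ be the union of the bushes of index at most $t$, and let $\T_+^{[0,t]}$ and $\T_-^{[0,t]}$ be its parts with positive and negative labels. We use the same symbols for the corresponding sets of sites, and $\#$ counts vertices. Two sets of vertices \emph{meet} if they occupy a common site. Let $\F_t$ be generated by the bushes of index at most $t$ of all the walks, with their positions.

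Given the spine, bush $k$ has $O(g(y-X_k))$ vertices at $y$ on average. For two walks started from $x$ and $x'$, Lemma~\ref{lem:srw} therefore gives
\begin{align}
\pr{\text{bush $k$ of one meets bush $k'$ of the other}}&\lesssim(\br{x-x'}^2+k+k')^{-2},\label{eq:bb}\\
\pr{\text{spine vertex $k$ of one meets bush $k'$ of the other}}&\lesssim(1+k+k')^{-3},\label{eq:sb}\\
\pr{\text{bush $k$ of the first visits }y}&\lesssim(\br{y-x}^2+k)^{-3}.\label{eq:ob}
\end{align}
The classical estimate $\pr{\#T\ge n}\asymp n^{-1/2}$ implies, for $t,n\ge1$,
\begin{equation}\label{eq:size}
\pr{\#\T^{[0,t]}>n}\lesssim t/\sqrt n,\qquad \pr{\#\T_\pm^{[0,t]}<n}\le e^{-ct/\sqrt n}.
\end{equation}
For the first bound, truncate the size of each twig at $n$ and apply Markov's inequality. For the second, note that no twig involved can have $n$ or more vertices.

\subsection{Re-rooting and the first intersection}

For a vertex $v$ of a finite BRW $T$, let $T^v$ be $T$ translated by $-S_v$, with the path from $v$ to the root regarded as a spine $u_0=v,\dots,u_{|v|}$. The following is the usual spinal decomposition, see for instance \cite{LPP}.

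\begin{lemma}\label{lem:reroot}
For $k\ge0$ and any function $F\ge0$ we have $\mathbb E\sum_{|v|=k}F(T^v)=\E{F(\T^{[0,k]})}$. The vertices before and after $v$ in depth-first order correspond to $\T_-^{[0,k]}$ and $\T_+^{[0,k]}$ respectively.
\end{lemma}

\begin{proof}
For each strict ancestor of $v$, record the numbers $i$ and $j$ of its children before and after the one leading to $v$. Summing over $v$ amounts to summing over these pairs, each with weight $\mu(i+j+1)$. The number of children of $v$ has law $\mu$, the subtrees off the path are independent Galton--Watson trees, and the steps are symmetric.
\end{proof}

Let $\T,\Tt$ be independent BRWs from $0$. Put $Y_{k,k'}=\Xt_{k'}-X_k$ and
\[
\A(k,k')=\Big\{\Tt_-^{[0,k']}\cap\T^{[0,k]}=\emptyset,\ \ 0\notin\T_+^{[0,k]}\Big\},\qquad \rho(\ell)=\pr{\A(\ell,\ell)}.
\]
These events decrease in $k$ and $k'$. Let $T,\til T$ be independent finite BRWs from $0$. If $T$ and $x+\til T$ meet, their \emph{distinguished pair} $(v,\til v)$ consists of the first vertex $\til v$ of $x+\til T$ that meets $T$ and the last vertex $v$ of $T$ at the same site. Applying Lemma~\ref{lem:reroot} at this pair gives
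\begin{equation}\label{eq:first}
q(x)=\sum_{k,k'\ge0}\pr{\A(k,k'),\ Y_{k,k'}=x}.
\end{equation}
This is a version for two trees of Zhu's first-visit decomposition \cite{Zhu}. The terms with $k\wedge k'<\ell$ sum to at most $2\ell g(x)$. The Markov property of the spines at time $\ell$ then gives
\begin{equation}\label{eq:qupper}
q(x)\le2\ell g(x)+\E{\1{\A(\ell,\ell)}\Gamma(x-Y_{\ell,\ell})}.
\end{equation}

\section{A preliminary upper bound}\label{sec:apriori}

The aim of this section is to gain a logarithm over the bound $q\le\Gamma$.

\begin{proposition}\label{pro:apriori}
We have $\rho(\ell)\lesssim1/\log\ell$ for $\ell\ge2$, and $q(x)\lesssim\ph(x)$ for all $x$.
\end{proposition}

\begin{corollary}\label{cor:three}
If $T,T',T''$ are independent finite BRWs started from $y,y',y''$, then
\[
\pr{T\text{ meets both }T'\text{ and }T''}\lesssim\sum_zg(z-y)\ph(z-y')\ph(z-y'').
\]
\end{corollary}

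\begin{proof}[Proof of Proposition~\ref{pro:apriori}]
The second bound follows from the first by taking $\ell=\lfloor|x|/4\rfloor$ in \eqref{eq:qupper}, since then $|Y_{\ell,\ell}|\le|x|/2$. For the first it suffices to bound $\rho(2\ell)$ for large $\ell$.

Let $M_x$ count the pairs $(w,\til w)\in T\times\til T$ with $|w|,|\til w|\le3\ell$ and $S_w=x+\til S_{\til w}$. Then $\sum_x\E{M_x}=(3\ell+1)^2$. Call a vertex of $\T_+^{[0,\ell]}$ or $\Tt_+^{[0,\ell]}$ \emph{shallow} if it is within graph distance $\ell$ of the spine. Let $L$ count the pairs of shallow vertices, one from each walk, that occupy the same site. Decompose $\E{M_x}$ according to the distinguished pair, keep only the generations in $[\ell,2\ell]$, and sum over $x$. Lemma~\ref{lem:reroot} gives
\[
(3\ell+1)^2\ \ge\sum_{k,k'=\ell}^{2\ell}\E{\1{\A(k,k')}L}\ \ge\ (\ell+1)^2\,\E{\1{\A(2\ell,2\ell)}L}.
\]
The event $\A(2\ell,2\ell)$ does not involve the future twigs of $\Tt$. Integrating them out, we get
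\begin{equation}\label{eq:magic}
\E{\1{\A(2\ell,2\ell)}U}\le9,\qquad\text{where}\quad U=\sum_{k=0}^{\ell}\til d_k^+\sum_{w\in\T\text{ shallow}}g_\ell(S_w-\Xt_k)
\end{equation}
and $g_\ell=p_1+\dots+p_\ell$. It remains to show that $\pr{U<c\log\ell}\lesssim1/\log\ell$ for some $c>0$.

Let $J=\lfloor\frac14\log_2\ell\rfloor$, and let $\tau_j,\til\tau_j$ be the first times at which $|X|,|\Xt|$ are at least $2^j$. For $1\le j<J$ write $R=2^j$, and call $j$ \emph{good} if the following hold, with $c_0$ a small constant.
\begin{enumerate}
\item[(i)] $\tau_{j+1}-\tau_j\ge R^2$ and $\til\tau_{j+1}-\til\tau_j\ge R^2$.
\item[(ii)] $\Tt$ has at least $c_0R^2$ future twigs with index in $(\til\tau_j,\til\tau_j+R^2]$.
\item[(iii)] The future twigs of $\T$ with index in $(\tau_j,\tau_j+R^2]$ contain at least $c_0R^4$ vertices that are within graph distance $R^2$ and Euclidean distance $R$ of their base.
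\end{enumerate}
Whether $j$ is good is determined by the bushes up to $\tau_{j+1}$ and $\til\tau_{j+1}$. Given the bushes up to $\tau_j$ and $\til\tau_j$, the three conditions are independent, and we claim that each has probability bounded below. This is standard for (i) and (ii). For (iii), the number $V$ of such vertices in one twig has mean $\sum_{k=1}^{R^2}\pr{|X_k|\le R}\asymp R^2$. Also $\E{V^2}\lesssim R^6$, because the size of generation $k$ has second moment $1+\sigma^2k$. With probability bounded below there are at least $cR^2$ twigs. The sum of $V$ over $\lceil cR^2\rceil$ of them has mean of order $R^4$ and second moment $O(R^8)$, so the Paley--Zygmund inequality proves the claim.

The number of good $j$ thus dominates a binomial variable with parameters $J-1$ and $c$. By Chebyshev's inequality it is at least $cJ/2$ with probability $1-O(1/J)$. Also $\tau_J,\til\tau_J\le\ell$ with probability $1-O(\ell^{-1/2})$, since $\E{\tau_J}\lesssim4^J$. For $|y|\le6R$ we have $g_\ell(y)\ge cR^{-6}-C\ell^{-3}\gtrsim R^{-6}$. So when $\tau_J,\til\tau_J\le\ell$, each good $j$ contributes at least $cR^2R^4R^{-6}=c$ to $U$, and different $j$ use different terms. This finishes the proof.
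\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Suppose that $v'\in T$ meets $T'$ and $v''\in T$ meets $T''$. Let $u$ be their most recent common ancestor. If $u\notin\{v',v''\}$, then $u$ has two distinct children whose subtrees meet $T'$ and $T''$ respectively. These two events are independent, and a vertex has on average $\sigma^2$ ordered pairs of children. By Proposition~\ref{pro:apriori}, the expected number of such $u$ at $z$ is $O(g(z-y)\ph(z-y')\ph(z-y''))$.

If $u=v'$, then $u$ meets $T'$ and its subtree meets $T''$. The expected number of such $u$ at $z$ is $O(g(z-y)g(z-y')\ph(z-y''))$, and $g\lesssim\ph$. The case $u=v''$ is symmetric.
\end{proof}

By Proposition~\ref{pro:apriori}, a union bound over twigs, and $g\lesssim\ph$, we also have
\begin{equation}\label{eq:bushphi}
\pr{\text{bush $k$ of $\T$ meets bush $k'$ of $\Tt$}\ \big|\ X,\Xt}\lesssim\ph(X_k-\Xt_{k'}).
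\end{equation}

\section{Contacts on a single scale}\label{sec:contacts}

Let $t_m=2^{m^2}$. Then $t_{m-1}/t_m\asymp4^{-m}$, $\log(t_m/t_{m-1})\asymp m$ and $\log t_m\asymp m^2$. A \emph{contact} is a pair of twigs of different walks that meet. For $m\ge2$, an \emph{$m$-contact} is a contact whose pair of indices lies in
\[
\I_m=\big\{(k,k')\in(t_{m-2},t_m]^2:\ k\vee k'>t_{m-1}\big\}.
\]
For independent $\T,\Tt$ from $0$, let $\theta_m(x)$ be the probability of an $m$-contact between a given side of $\T$ and a given side of $x+\Tt$. It depends on the two offspring laws. It does not depend on the choice of sides, because $d_k^+$ and $d_k^-$ have the same law for $k\ge1$. In this section we prove the following two results.

\begin{lemma}\label{lem:theta}
We have $\theta_m(x)\lesssim1/m$ and $|\theta_m(x)-\theta_m(0)|\lesssim\br{x}/\sqrt{t_{m-2}}$. For $|x|\ge2$,
\begin{equation}\label{eq:early}
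\sum_{j=2}^m\theta_j(x)\lesssim\frac{1+\log^+(t_m/|x|^2)}{\log|x|}.
\end{equation}
\end{lemma}

\begin{proposition}\label{pro:double}
For a system and $m\ge6$, let $N_m$ be the number of all contacts with both indices in $(t_{m-4},t_m]$. There is a summable sequence $(\delta_m)$ such that, uniformly in the starting points,
\[
\pr{N_m\ge2}\le\delta_m\qquad\text{and}\qquad\E{(N_m-1)^+}=o(1/m).
\]
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:theta}]
By Proposition~\ref{pro:apriori} and Lemma~\ref{lem:srw}, the expected number of contacts with indices $k,k'$ is
\begin{equation}\label{eq:onecontact}
\lesssim\E{\ph(x+X_{k+k'})}\lesssim\frac{1}{(\br{x}^2+k+k')^2\log(1+\br{x}^2+k+k')}.
\end{equation}
Summing over $\I_m$ gives the first bound, and summing over $k,k'\le t_m$ gives \eqref{eq:early}.

The event defining $\theta_m(x)$ depends on $x$ only through $x+\Xt_{t_{m-2}}$. For even $x$ the second bound therefore follows from \eqref{eq:tv}. For odd $x$, \eqref{eq:tv} lets us replace $x$ by a uniform neighbour of $0$. This is the same as starting from $0$ and replacing $\I_m$ by $\I_m+(0,1)$. These two sets differ only in pairs with $k'-1\in\{t_{m-2},t_{m-1},t_m\}$, which by \eqref{eq:bb} contribute $O(1/t_{m-2})$.
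\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:double}]
Write $a=t_{m-4}$ and $b=t_m$, so that $b=a^{1+o(1)}$. In this proof $k$ and $k'$ range over $(a,b]$. We will use that
\begin{equation}\label{eq:window}
\sum_{k,k'}(k+k')^{-2}\lesssim m\qquad\text{and}\qquad\log a\asymp m^2.
\end{equation}
Call a contact \emph{light} if each of its two bases carries at most $a^{1/10}$ twigs. Let $N'$ be the number of light contacts counted by $N_m$.

\emph{Contacts that are not light.} Let $d^i$ be distributed as $d_1^-+d_1^+$ for $\T^i$. It has finite mean. The numbers of twigs are independent of the spine positions, so \eqref{eq:onecontact} and \eqref{eq:window} give
\begin{equation}\label{eq:heavymean}
\E{N_m-N'}\lesssim\frac1m\sum_i\E{d^i\1{d^i>a^{1/10}}}=o(1/m).
\end{equation}
To bound $\pr{N_m\ne N'}$, we use this first moment only for bases with at most $b$ twigs, and a union bound for the existence of a base with more. This gives
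\begin{equation}\label{eq:heavyprob}
\pr{N_m\ne N'}\lesssim\sum_i\left(t_m\pr{d^i>t_m}+\frac1m\E{d^i\1{t_{m-4}^{1/10}<d^i\le t_m}}\right).
\end{equation}
Both terms are summable in $m$. For the first, $\sum_mt_m\1{t_m<d}\le2d$. For the second, $t_{m-4}^{1/10}<d\le t_m$ confines $m$ to $[\sqrt{\log_2d},\,4+\sqrt{10\log_2d}]$. The sum of $1/m$ over this interval is bounded uniformly in $d$.

Since $(N_m-1)^+\le N_m-N'+N'\1{N'\ge2}$, both claims will follow from \eqref{eq:heavymean}, \eqref{eq:heavyprob} and
\begin{equation}\label{eq:light}
\E{N'\1{N'\ge2}}\lesssim m^{-3/2}.
\end{equation}
The left-hand side is the expected number of light contacts that are accompanied by a second one. We distinguish three ways in which this can happen.

\emph{No common base.} Put $Q=\sum_{i\ne j}\sum_{k,k'}\ph(X_k^i-X_{k'}^j)$, and condition on the spine positions. The expected number of contacts is $O(Q)$. The contacts between two given bases are independent of the existence of a contact using neither base, and the latter event has probability $O(1\wedge Q)$. This case therefore contributes $O(\E{Q(1\wedge Q)})=O(\mathbb E[Q^{3/2}])$. By Minkowski's inequality and Lemma~\ref{lem:srw} with $\alpha=6$ and $\beta=3/2$,
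\[
\|Q\|_{3/2}\lesssim\sum_{k,k'}\frac{1}{(k+k')^2\log a}\lesssim\frac1m.
\]

\emph{A common base, but four distinct twigs.} There are $O(b^3)$ choices of the bases, and then at most $a^{4/10}$ choices of the twigs. Given the spines and the numbers of twigs, the two contacts are independent. By Cauchy--Schwarz and Lemma~\ref{lem:srw}, the product of their conditional probabilities has mean $O(a^{-4})$. The contribution is $O(b^3a^{-18/5})$, which is at most $a^{-3/5+o(1)}$.

\emph{A common twig.} Here a twig of $\T^i$, of index $k$, meets two distinct twigs of other walks. We apply Corollary~\ref{cor:three}. For a function $\psi\ge0$ depending only on the other spines, we have $\mathbb E\sum_zg(z-X_k^i)\psi(z)=\sum_{l\ge k}\E{\psi(X_l^i)}$. If the two other twigs have the same base, the contribution is therefore
\[
\lesssim a^{3/10}\sum_{i\ne j}\sum_{k,k'}\sum_{l\ge k}\E{\ph(X_l^i-X_{k'}^j)^2}\lesssim a^{3/10}b^2a^{-3}=a^{-7/10+o(1)}.
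\]
Otherwise the three bases are distinct, so their numbers of twigs are independent with finite means. The contribution is then
\begin{align*}
\lesssim\sum_{i\ne j}\sum_k\sum_{l\ge k}\mathbb E\Big[\Big(\sum_{k'}\ph(X_l^i-X_{k'}^j)\Big)^2\Big]
&\le2\sum_{i\ne j}\sum_{k,k'}\sum_{l\ge k}\E{\big(\ph\cdot(g\star\ph)\big)(X_l^i-X_{k'}^j)}\\
&\lesssim\sum_{k,k'}\sum_{l\ge k}\frac{1}{(l+k')^3(\log a)^2}\ \lesssim\ m^{-3}.
\end{align*}
We used the Markov property of $X^j$, then Lemma~\ref{lem:srw} with $\alpha=6$ and $\beta=2$, and then \eqref{eq:window}. This proves \eqref{eq:light}.
\end{proof}

\section{Proof of the product formula}\label{sec:product}

Consider a system. Define $\Omega_m\in\F_{t_m}$ in the same way as $\Ecal_n$, but with $\Rcal_{(i,\pm)}(n)$ replaced by $(\T^i)_\pm^{[0,t_m]}$. Put
\[
h_m=\sum_{e\in H}\theta_m(x_e),\qquad\Lambda_m=\sum_{j=2}^mh_j,\qquad\omega=\max_{s=(i,\pm)}\ \sum_{y\in K_s}\br{y-x_i}^{-2},
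\]
where $\theta_m(x_e)$ is computed with the offspring laws of the two walks in $e$. By Lemma~\ref{lem:theta},
\begin{equation}\label{eq:poly}
h_m\lesssim1/m\qquad\text{and}\qquad e^{\Lambda_m}\le m^C.
\end{equation}

\begin{proposition}\label{pro:product}
There is a summable sequence $(\eta_m)$, depending only on the offspring laws, $H$ and an upper bound for $\omega$, such that for all $m\ge6$ and $E\in\F_{t_{m-3}}$,
\[
\Big|e^{\Lambda_m}\pr{E\cap\Omega_m}-e^{\Lambda_{m-1}}\pr{E\cap\Omega_{m-1}}\Big|\le\eta_m.
\]
\end{proposition}

\begin{corollary}\label{cor:product}
\textup{(a)} For every system, $e^{\Lambda_m}\pr{\Omega_m}$ has a finite limit.

\textup{(b)} If $\min_e|x_e|\to\infty$ and $\omega\to0$, with the offspring laws and $H$ fixed, then $e^{\Lambda_m}\pr{\Omega_m}\to1$ uniformly in $m$.

\textup{(c)} For a separable system, the limit in \textup{(a)} is positive.
\end{corollary}

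\begin{proof}[Proof of Proposition~\ref{pro:product}]
Suppose that $B\in\F_{t_{j-1}}$, and that $B'$ is determined by the twigs of index greater than $t_j$, with their positions. We claim that
\begin{equation}\label{eq:mix}
|\pr{B\cap B'}-\pr{B}\pr{B'}|\lesssim\sqrt{t_{j-1}/t_j}\lesssim2^{-j}.
\end{equation}
Indeed, $\mathbb P(B'\mid\F_{t_j})$ is a function of $(X^i_{t_j})_i$, so $\mathbb P(B'\mid\F_{t_{j-1}})$ is a function of $(X^i_{t_{j-1}})_i$. By \eqref{eq:tv}, the latter function has Lipschitz constant $O(t_j^{-1/2})$ on the set of possible values of this vector. Comparing the vector with an independent copy proves \eqref{eq:mix}.

Let $F_m$ be the event that there is an $m$-contact between the two sides of some $e\in H$. Contacts for different $e$ are distinct, so Proposition~\ref{pro:double} gives $h_m-|H|\delta_m\le\pr{F_m}\le h_m$. Hence
\begin{equation}\label{eq:hazard}
1-\pr{F_m}=e^{-h_m}+O(\eps_m),\qquad\text{where}\quad\eps_m=\delta_m+m^{-2}.
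\end{equation}
Clearly $\Omega_m\subseteq\Omega_{m-1}\setminus F_m$. If $\Omega_{m-1}\setminus F_m$ holds and $\Omega_m$ fails, then some bush of index greater than $t_{m-1}$ does one of three things. It visits an obstacle of its walk, or it meets a bush of index at most $t_{m-2}$ of another walk, or it takes part in a meeting of two walks that involves a spine vertex. By \eqref{eq:ob}, \eqref{eq:bb} and \eqref{eq:sb} respectively,
\begin{equation}\label{eq:err}
\pr{(\Omega_{m-1}\setminus F_m)\setminus\Omega_m}\lesssim\frac{\omega+t_{m-2}+1}{t_{m-1}}\lesssim2^{-m}.
\end{equation}

Thus $\Omega_{m-3}\setminus\Omega_{m-1}$ is contained in $\Omega_{m-5}\cap(F_{m-2}\cup F_{m-1})$, up to an event of probability $O(2^{-m})$. Moreover $(F_{m-2}\cup F_{m-1})\cap F_m\subseteq\{N_m\ge2\}$. Applying \eqref{eq:mix} with $j=m-4$ gives
\begin{align*}
\pr{\Omega_{m-3}\setminus\Omega_{m-1}}&\lesssim m^{-1}\pr{\Omega_{m-5}}+2^{-m},\\
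\pr{(\Omega_{m-3}\setminus\Omega_{m-1})\cap F_m}&\lesssim\delta_m\pr{\Omega_{m-5}}+2^{-m}.
\end{align*}
Write $\approx$ for equality up to $O(\eps_m\pr{\Omega_{m-5}}+2^{-m})$. These two bounds and \eqref{eq:mix} with $j=m-2$ give
\[
\pr{E\cap\Omega_{m-1}\cap F_m}\approx\pr{E\cap\Omega_{m-3}\cap F_m}\approx\pr{E\cap\Omega_{m-3}}\pr{F_m}\approx\pr{E\cap\Omega_{m-1}}\pr{F_m}.
\]
Together with \eqref{eq:err} and \eqref{eq:hazard}, this yields
\begin{equation}\label{eq:rec}
\pr{E\cap\Omega_m}\approx e^{-h_m}\pr{E\cap\Omega_{m-1}}.
\end{equation}

Let $b_m=1\vee\max_{j\le m}e^{\Lambda_j}\pr{\Omega_j}$. Taking $E$ to be the whole space in \eqref{eq:rec} and using \eqref{eq:poly}, we get $b_m\le(1+C\eps_m+Cm^C2^{-m})b_{m-1}$. So $(b_m)$ is bounded. Multiplying \eqref{eq:rec} by $e^{\Lambda_m}$ now proves the proposition with $\eta_m=C(\eps_m+m^C2^{-m})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
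Part (a) is immediate. In the limit considered in (b), for each fixed $m$ we have $\pr{\Omega_m}\to1$ and $\Lambda_m\to0$, by \eqref{eq:bb} and \eqref{eq:ob}. The same sequence $(\eta_m)$ works for all the systems with $\omega\le1$, so (b) follows.

For (c), fix a separable system with paths $\gamma_i$, and let constants depend on them. Let $E_L$ be the event that for every $i$ the spine of $\T^i$ follows $\gamma_i$ for $L$ steps, there is no twig of index $0$, and every twig of index $k\in[1,L]$ is a single vertex at $\gamma_i(k+1)$. (A similar event is used in \cite{Baran}.) Since $\mu_i(0)>0$, we have $\pr{E_L}>0$.

Form a new system, whose quantities carry a prime. Its starting points are $x_i'=\gamma_i(L)$. Its obstacle $K'_{(i,\pm)}$ is the union of $K_{(i,\pm)}$ and the sets $\gamma_j[1,L+1]$ over the walks $\T^j$ interacting with $\T^i$. On $E_L$ the bushes of index at most $L$ violate no constraint. Given $E_L$, the later bushes are distributed as the bushes of positive index of the new system. Hence $\pr{\Omega_m}\ge\pr{E_L}\pr{\Omega_m'}$.

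For large $L$ we have $\min_e|x_e'|\ge cL$, and each new obstacle has $O(L)$ points, all at distance at least $cL$ from the corresponding starting point. Thus $\omega'\lesssim1/L$. By (b) we can fix $L$ so that $e^{\Lambda_m'}\pr{\Omega_m'}\ge1/2$ for all $m$. Finally, $\Lambda_m-\Lambda_m'$ is bounded in $m$ by Lemma~\ref{lem:theta}.
\end{proof}

\section{Identifying the rate}\label{sec:rate}

Fix two offspring laws, and write $\theta_m=\theta_m(0)$ and $\rho_m=\rho(t_m)$. With $c_8$ as in Theorem~\ref{thm:long}, our goal is the following.

\begin{proposition}\label{pro:rate}
The sequence $\sum_{j=2}^m\theta_j-\log m$ has a finite limit, and $\rho_m\sim c_8/(2\log t_m)$.
\end{proposition}

Consider the system formed by $\T$ and $\Tt$, both started from $0$, in which the past of $\Tt$ is paired with both sides of $\T$, and in which the past of $\Tt$ and the future of $\T$ have the obstacle $\{0\}$. For this system $\Omega_m=\A(t_m,t_m)$. It is separable, by two opposite rays along a coordinate axis. Corollary~\ref{cor:product} gives $c_*\in(0,\infty)$ with
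\begin{equation}\label{eq:rhoprod}
\rho_m\sim c_*\exp\Big(-2\sum_{j=2}^m\theta_j\Big).
\end{equation}
In particular $\rho_{m+1}\sim\rho_m$, and anything exponentially small in $m$ is $o(\rho_m)$. The next lemma leads to a second relation between $\rho_m$ and $\theta_m$.

\begin{lemma}\label{lem:qsharp}
As $m\to\infty$, we have $q(x)\sim\rho_m\Gamma(x)$ uniformly for $t_{m+1}\le|x|^2<t_{m+2}$.
\end{lemma}

Both proofs use the following consequence of H\"older's inequality and Lemma~\ref{lem:srw}. For any event $B$,
\begin{equation}\label{eq:holder}
\E{\Gamma(x+X_n)\1{B}}\lesssim(\br{x}^2+n)^{-2}\,\pr{B}^{1/3}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pro:rate}]
Let $t_{m-1}\le n\le3t_m$. With probability $1-O(4^{-m})$ we have $t_{m-2}\le|X_n|^2\le t_{m+1}$, and there $q\sim\rho_m\Gamma$ by Lemma~\ref{lem:qsharp}. On the complement we use $q\le\Gamma$ and \eqref{eq:holder}. Together with \eqref{eq:green}, this gives $\E{q(X_n)}\sim128\rho_m/(3\pi^4n^2)$ uniformly in these $n$.

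For $k\in(t_{m-1},t_m]$ we have $\sum_{t_{m-2}<k'\le k}(k+k'+2)^{-2}\sim1/(2k)$. So the expected number of $m$-contacts between two given sides is
\[
\frac{\sigma^2\til\sigma^2}{4}\sum_{(k,k')\in\I_m}\E{q(X_{k+k'+2})}\ \sim\ \frac{\rho_m}{c_8}\log\frac{t_m}{t_{m-1}}\ \sim\ \kappa m\rho_m,\qquad\text{where}\quad\kappa=\frac{2\log2}{c_8}.
\]
This expectation is $O(1/m)$, and it differs from $\theta_m$ by at most $\E{(N_m-1)^+}$. Proposition~\ref{pro:double} therefore gives
\begin{equation}\label{eq:flow}
\theta_m=\kappa m\rho_m+o(1/m).
\end{equation}

Put $y_m=c_*^{-1}\exp(2\sum_{j=2}^m\theta_j)$, so that $y_m\rho_m\to1$ by \eqref{eq:rhoprod}. By \eqref{eq:flow},
\[
y_m-y_{m-1}=y_m\big(2\theta_m+O(m^{-2})\big)=2\kappa m+o(m)+o(y_m/m).
\]
Thus $z_m=|y_m-\kappa m^2|$ satisfies $z_m\le z_{m-1}+o(m)+o(z_m/m)$. For large $m$ this implies $(1-1/m)z_m\le z_{m-1}+o(m)$, that is, $z_m/m\le z_{m-1}/(m-1)+o(1)$. Hence $z_m=o(m^2)$ and $y_m\sim\kappa m^2$, which gives both assertions.
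\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:qsharp}]
Let $\ell=t_m$ and $\ell_0=t_{m-1}$. We have $\ell g(x)\lesssim4^{-m}\Gamma(x)$ and $\pr{|Y_{\ell,\ell}|>|x|/m}\lesssim m^24^{-m}$. By \eqref{eq:green} and \eqref{eq:holder},
\begin{equation}\label{eq:mainterm}
\E{\1{\A(\ell,\ell)}\Gamma(x-Y_{\ell,\ell})}\sim\rho_m\Gamma(x).
\end{equation}
The upper bound now follows from \eqref{eq:qupper}. By \eqref{eq:first}, $q(x)$ is at least the left-hand side of \eqref{eq:mainterm} minus
\[
\Delta=\sum_{k,k'\ge\ell}\pr{\A(\ell,\ell)\setminus\A(k,k'),\ Y_{k,k'}=x}.
\]
It remains to show that $\Delta=o(\rho_m\Gamma(x))$.

Let $V_{j,j'}$ be the event that bush $j$ of $\T$ meets bush $j'$ of $\Tt$. On $\A(\ell,\ell)\setminus\A(k,k')$, some $V_{j,j'}$ occurs with $j\le k$, $j'\le k'$ and $j\vee j'>\ell$. (A return of $\T$ to $0$ is a meeting with bush $0$ of $\Tt$.) Summing first over $k\ge j$ and $k'\ge j'$ gives
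\begin{equation}\label{eq:Delta}
\Delta\le\sum_{j\vee j'>\ell}\E{\1{\A(\ell,\ell)}\1{V_{j,j'}}\Gamma(x-Y_{j,j'})}.
\end{equation}
Let $\Phi_n=\sup_z\E{\ph(z+X_n)\Gamma(x-z-X_n)}$. In the terms of \eqref{eq:Delta} with $j\wedge j'\le\ell_0$ we drop the first indicator. In the others we replace it by $\1{\A(\ell_0,\ell_0)}$ and condition on $\F_{\ell_0}$. Using \eqref{eq:bushphi}, we obtain
\begin{equation}\label{eq:Delta2}
\Delta\lesssim\ell_0\sum_{n>\ell}\Phi_n+\rho_{m-1}\sum_{n\ge\ell/2}n\Phi_n.
\end{equation}
Considering the cases $|y|\le|x|/2$ and $|y|>|x|/2$ separately shows that
\[
\ph(y)\Gamma(x-y)\lesssim\Gamma(x)\Big(\ph(y)+\frac{\Gamma(x-y)}{\log|x|}\Big)
\quad\text{and}\quad
\ph(y)\Gamma(x-y)\lesssim\frac{\br{y}^{-7}+\br{x-y}^{-7}}{|x|\log|x|}.
\]
For $n\ge\ell/2$, Lemma~\ref{lem:srw} then gives $\Phi_n\lesssim m^{-2}\Gamma(x)\min\{n^{-2},|x|^3n^{-7/2}\}$. Inserting this in \eqref{eq:Delta2},
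\[
\frac{\Delta}{\Gamma(x)}\lesssim\frac{\ell_0}{\ell}+\rho_{m-1}\frac{1+\log(|x|^2/\ell)}{m^2}\lesssim4^{-m}+\frac{\rho_m}{m}=o(\rho_m).\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:two}, \ref{thm:general} and~\ref{thm:far}}\label{sec:main}

From now on, given $n$, we define $m$ by $t_m^2\le n<t_{m+1}^2$. Then $\log n\sim2\log t_m=2m^2\log2$. The following lemma converts spine indices into labels.

\begin{lemma}\label{lem:sandwich}
There is an event $B_m$ with $\pr{B_m}\lesssim(1+\omega)2^{-m}$ outside which, for all $n\in[t_m^2,t_{m+1}^2)$,
\[
\Omega_{m+3}\subseteq\Ecal_n^\infty\subseteq\Ecal_n\subseteq\Omega_{m-1}.
\]
\end{lemma}

\begin{proof}
The inclusions hold provided that every walk has the following properties. Its bushes of index at most $t_{m-1}$ contain at most $t_m^2$ vertices. Its bushes of index at most $t_{m+2}$ contain at least $t_{m+1}^2$ vertices on each side. None of its bushes of index greater than $t_{m+3}$ visits one of its obstacles or meets a bush of index at most $t_{m+2}$ of another walk. The probability that one of these fails is bounded by \eqref{eq:size}, \eqref{eq:ob} and \eqref{eq:bb}.
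\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Proposition~\ref{pro:rate} and Lemma~\ref{lem:theta}, $\sum_{j=2}^m\theta_j(x_e)-\log m$ converges for each $e\in H$. So for a constant $c\in(0,\infty)$ depending on the system,
\begin{equation}\label{eq:Lambda}
e^{\Lambda_m}\sim c\,m^{|H|}.
\end{equation}
By Corollary~\ref{cor:product}, $m^{|H|}\pr{\Omega_m}$ has a finite limit, which is positive if the system is separable. Lemma~\ref{lem:sandwich} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Pair each side of $\Tt$ appearing in the event with each side of $\T$ appearing in it, so that $|H|$ is $1$, $2$ or $4$. Give these sides of $\Tt$ the obstacle $\{0\}$, to account for $\T_0$. Two opposite rays show that the system is separable. The event in question lies between $\Ecal_n^\infty$ and $\Ecal_n$, whether or not $\Tt$ is restricted to $[-n,n]$, so Theorem~\ref{thm:general} applies.
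\end{proof}

Applied to the system of Section~\ref{sec:rate}, Lemma~\ref{lem:sandwich} and Proposition~\ref{pro:rate} also recover Baran's result that $\mathbb P\big(\Tt(-\infty,0)\cap\T[-n,n]=\emptyset,\ 0\notin\T(0,n]\big)\sim c_8/\log n$.

\begin{proof}[Proof of Theorem~\ref{thm:far}]
For bounded $n$, the probability and the product are both eventually $1$. So we may assume that $n\to\infty$ as well. Corollary~\ref{cor:product}(b), Lemma~\ref{lem:sandwich} and \eqref{eq:poly} then give $\pr{\Ecal_n}\sim e^{-\Lambda_m}$.

For large $x$, define $m_x$ by $t_{m_x-4}\le|x|^2<t_{m_x-3}$. By \eqref{eq:early}, $\sum_{j=2}^{m_x}\theta_j(x)\lesssim1/m_x$. For $j>m_x$, Lemma~\ref{lem:theta} gives $\theta_j(x)=\theta_j(0)+O(2^{-j})$. By Proposition~\ref{pro:rate}, as $|x|\to\infty$ and uniformly in $m$,
\[
\sum_{j=2}^m\theta_j(x)=\log^+(m/m_x)+o(1).
\]
Hence $e^{-\Lambda_m}\sim\prod_e\min\{1,m_{x_e}/m\}$. Finally, $(m_x/m)^2\sim4\log|x|/\log n$.
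\end{proof}

\section{Proof of Theorem~\ref{thm:quenched}}\label{sec:quenched}

In this section constants may depend on the system. Let $Z_m=e^{\Lambda_m}\pr{\Omega_m\mid\G}$. Since $\pr{B_m}\lesssim2^{-m}$, the variables $m^{|H|}\pr{B_m\mid\G}$ tend to $0$ almost surely and in every $L^p$. By Lemma~\ref{lem:sandwich} and \eqref{eq:Lambda}, it is enough to show that $(Z_m)$ is bounded in every $L^p$ and converges almost surely.

For an integer $p\ge1$, form the \emph{$p$-fold system} from the first group and $p$ independent copies of the second, with each copy subject to the original constraints. Its exponent is $p\Lambda_m$, and its event $\Omega_m^{(p)}$ has probability $\E{\pr{\Omega_m\mid\G}^p}$. Corollary~\ref{cor:product}(a) gives $\sup_m\E{Z_m^p}<\infty$.

Let $\G_m$ be generated by the bushes of index at most $t_m$ of the first group. The increment $\xi_m=Z_m-Z_{m-1}$ is $\G_m$-measurable. Proposition~\ref{pro:product} gives $|\E{\xi_m\1{E}}|\le\eta_m$ for all $E\in\G_{m-3}$. Hence
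\begin{equation}\label{eq:drift}
\sum_m\mathbb E\big|\E{\xi_m\mid\G_{m-3}}\big|<\infty.
\end{equation}
Next write
\[
\xi_m=(e^{h_m}-1)Z_{m-1}-e^{\Lambda_m}\pr{\Omega_{m-1}\setminus\Omega_m\mid\G}.
\]
The first term has second moment $O(m^{-2})$. The second moment of $\pr{\Omega_{m-1}\setminus\Omega_m\mid\G}$ is the probability that $\Omega_{m-1}\setminus\Omega_m$ occurs for both copies in the $2$-fold system. In that case $\Omega^{(2)}_{m-5}$ holds. By \eqref{eq:err}, outside an event of probability $O(2^{-m})$ there are also two distinct $m$-contacts, one for each copy. By \eqref{eq:mix}, the probability of all this is $O(\delta_me^{-2\Lambda_m}+2^{-m})$, where $(\delta_m)$ is given by Proposition~\ref{pro:double} for the $2$-fold system. Therefore $\sum_m\E{\xi_m^2}<\infty$.

Along each residue class of $m$ modulo $3$, the variables $\xi_m-\E{\xi_m\mid\G_{m-3}}$ are thus the increments of an $L^2$-bounded martingale. Together with \eqref{eq:drift}, this shows that $Z_m$ converges almost surely. For a separable system the limit has positive mean by Corollary~\ref{cor:product}(c), which gives the last assertion. \qed

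\section{Proof of Theorem~\ref{thm:long}}\label{sec:long}

Lemma~\ref{lem:qsharp} and Proposition~\ref{pro:rate} give $q(x)\sim c_8\Gamma(x)/(4\log|x|)$. With \eqref{eq:green}, this is part (a).

For part (b) we use the shift invariance of a BRW from $0$: for each $i$, the process $(\T_{i+j}-\T_i)_{j\in\Z}$ has the law of $(\T_j)_{j\in\Z}$ \cite{LGL,BaiWan}. Write $f_n(x)$ for the intersection probability in (b). All estimates below are uniform for $|x|^4/n$ in a compact subset of $(0,\infty)$, on which the constants may depend.

\subsection{The expected number of intersections}

Let $W_{ij}=\Tt_{-j}-\T_{-i}$. By shift invariance, $G_n(x)=\sum_{i,j=0}^n\pr{W_{ij}=x}$. Given the two trees without their steps, $W_{ij}$ is distributed as $X_h$ for some $h$. So \eqref{eq:heat} gives
\begin{equation}\label{eq:W}
\pr{W_{ij}=x\mid\text{trees}}\lesssim n^{-2}.
\end{equation}
In particular $G_n(x)\lesssim1$. By \eqref{eq:heat} and the local limit theorem, $\sup_h|p_h(x+y)-p_h(x)|=o(|x|^{-8})$ for even $y$ with $|y|=o(|x|)$. Hence
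\begin{equation}\label{eq:cont}
G_{n'}(x+y)=G_n(x)+o(1)\qquad\text{if $n'\sim n$, $y$ is even and $|y|=o(|x|)$}.
\end{equation}
For a lower bound, let $1\le k,l\le c\sqrt n$ with $c$ small. By Lemma~\ref{lem:reroot} and \eqref{eq:size}, generation $l$ of the first future twig at $u_k$ contains on average $\gtrsim1$ vertices with label at most $n$. Therefore $G_n(x)\gtrsim\sum_{1\le k,l,k',l'\le c\sqrt n}p_{k+l+k'+l'+2}(x)\gtrsim1$.

\subsection{The upper bound}

Decompose according to the first $j$ with $x+\Tt_j\in\T[0,n]$, and the last $i\le n$ with $\T_i=x+\Tt_j$. By shift invariance,
\[
f_n(x)=\sum_{i,j=0}^n\pr{D_{ij},\ W_{ij}=x},\qquad D_{ij}=\big\{\Tt[-j,0)\cap\T[-i,n-i]=\emptyset,\ 0\notin\T(0,n-i]\big\}.
\]
Put $\ell=t_{m-1}$, $b=t_{m+2}$ and $n_0=n/m^3$, and let $\sum'$ denote summation over $n_0<i,j<n-n_0$. By \eqref{eq:W} the remaining terms contribute $O(m^{-3})=o(1/\log n)$.

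By \eqref{eq:size}, outside an event of the trees of probability $O(2^{-m})$, each walk has at most $n_0$ vertices in its bushes of index at most $\ell$, and at least $n$ on each side in its bushes of index at most $b$. In that case $\A(b,b)\subseteq D_{ij}\subseteq\A(\ell,\ell)$ for the pairs in $\sum'$. Using \eqref{eq:W} on the exceptional event, we get
\begin{equation}\label{eq:fn}
-r_n(x)-o\Big(\frac1{\log n}\Big)\ \le\ f_n(x)-{\sum}'\,\pr{\A(\ell,\ell),\ W_{ij}=x}\ \le\ o\Big(\frac1{\log n}\Big),
\end{equation}
where $r_n(x)=\sum'\pr{\A(\ell,\ell)\setminus\A(b,b),\ W_{ij}=x}$. By Proposition~\ref{pro:rate},
\begin{equation}\label{eq:rn}
\sum_{z\in\Z^8}r_n(z)\le n^2\big(\rho(\ell)-\rho(b)\big)=o(n^2/\log n).
\end{equation}

To evaluate the sum in \eqref{eq:fn}, condition on $\F_\ell$. As above, we may assume that each walk has at most $n_0$ vertices in its bushes of index at most $\ell$. The rest of its past is an independent copy of a whole past, translated by the position of $u_\ell$, with labels shifted by at most $n_0$. The event $|Y_{\ell,\ell}|>|x|/m$ contributes at most $n^2\max_{|y|>|x|/m}p_{2\ell}(y)$, which is $O(2^{-m})$ by \eqref{eq:heat}. On its complement, \eqref{eq:W} and \eqref{eq:cont} give $\sum'\pr{W_{ij}=x\mid\F_\ell}=G_n(x)+o(1)$. Since $\rho(\ell)\sim c_8/\log n$, we conclude that
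\begin{equation}\label{eq:twosided}
\frac{c_8G_n(x)-o(1)}{\log n}-r_n(x)\ \le\ f_n(x)\ \le\ \frac{c_8G_n(x)+o(1)}{\log n}.
\end{equation}

\subsection{The lower bound}

We remove $r_n$ by averaging. Fix a small $\eps>0$, and let $t=\lfloor\eps\sqrt n\rfloor$ and $n'=\lfloor(1-\eps)n\rfloor$. By \eqref{eq:size}, with probability $1-O(\sqrt\eps)$ each walk has at most $\eps n$ vertices in its bushes of index at most $t$. This event is independent of the spine positions. The later bushes are distributed as the bushes of positive index of two walks started from $X_t$ and $x+\Xt_t$. If these points are at distance of order $|x|$, then by \eqref{eq:bb} bush $0$ of one such walk meets the other walk with probability $O(|x|^{-2})$. Hence
\[
f_n(x)\ \ge\ \big(1-O(\sqrt\eps)\big)\sum_{|y|\le\eps^{1/4}|x|}p_{2t}(y)f_{n'}(x+y)-O(|x|^{-2}).
\]
The weights $p_{2t}(y)$ in this sum are supported on even $y$, and have total mass $1-O(\sqrt\eps)$. Each is $O(\eps^{-4}n^{-2})$, so $\sum_yp_{2t}(y)r_{n'}(x+y)=o(1/\log n)$ by \eqref{eq:rn}. Insert the lower bound from \eqref{eq:twosided}, let $n\to\infty$ and then $\eps\to0$, and use \eqref{eq:cont}. This gives $(\log n)f_n(x)\ge c_8G_n(x)-o(1)$, and finishes the proof of Theorem~\ref{thm:long}. \qed

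\appendix

\section{Estimates regarding SRWs}

\begin{proof}[Proof of Lemma~\ref{lem:srw}]
Let $R=|x|\vee\sqrt n$, which we may assume is at least $1$. For $|y|>R/2$ we have $f(|y|)\lesssim f(R)$. For $|y|\le R/2$, \eqref{eq:heat} gives $p_n(y-x)\lesssim R^{-8}$. Also $\sum_{|y|\le R/2}f(|y|)\lesssim R^8f(R)$, because $\alpha<8$. This proves the first claim.

The second follows from $p_n\lesssim(n+1)^{-4}$ and $\sum_y\ph(y)^2<\infty$.

For the third we may take $|x|\ge2$. In $\sum_yg(x-y)\ph(y)$, the terms with $|y|\le|x|/2$ contribute $O(|x|^{-6}|x|^4/\log|x|)$. The others contribute at most a constant times $(\log|x|)^{-1}\sum_y\br{x-y}^{-6}\br{y}^{-4}\lesssim|x|^{-2}/\log|x|$.
\end{proof}

\end{document}
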